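\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\NS}{\operatorname{NS}}
\newcommand{\NSf}{\operatorname{NS_{\mathrm{f}}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}^{\dagger}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Stable sheaves on Enriques surfaces with arbitrary polarizations}
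\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Mukai vectors of stable sheaves and of $\mu$-stable vector bundles on a complex Enriques surface, with no genericity assumption on the surface or the polarization and no primitivity assumption. For Mukai vectors of positive square, primitive or not, we also prove that the moduli space of stable sheaves is irreducible, apart from two exceptions in low dimension.
\end{abstract}

\maketitle

\section{Introduction}

The existence problem for stable sheaves on an Enriques surface goes back to Kim \cite{K1}, \cite{K2}, who studied exceptional bundles and bundles of rank two. The odd rank case was solved by Yoshioka \cite{Y0}. Hauzer \cite{Ha} reduced the even rank case to ranks 2 and 4, and Nuer \cite{N1} settled it for unnodal surfaces. In \cite[Thm.\ 1.1, Thm.\ 3.1]{Y1}, Yoshioka gave the criterion for a primitive Mukai vector and a general polarization, on unnodal and nodal surfaces. Non-primitive vectors, $\mu$-stable bundles and Bridgeland stable objects were treated in \cite{N2}, \cite{Y2}, \cite{Y3}, again for a general polarization or stability condition. Nuer and Yoshioka \cite{NY} then described what happens at a general point of a single wall. The purpose of this paper is to solve the problem for every polarization.

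Let $X$ be an Enriques surface over $\mathbb{C}$. As in \cite{Y1}, a sheaf of rank $r$, determinant $L \in \NS(X)$ and Euler characteristic $\frac{r-s}{2}$ has Mukai vector $v=(r,L,-\frac{s}{2})$. Thus $v$ records the determinant, including its torsion part. For a second vector $w=(r',L',-\frac{s'}{2})$ we have
\[
\la v,w\ra=(L,L')+\tfrac12(rs'+r's),\qquad v^2:=\la v,v\ra=(L^2)+rs.
\]
We write $\gcd(v):=\gcd(r,c_1(L),s)$, where $c_1(L)\in\NSf(X):=\NS(X)/\mathbb{Z}K_X$.

\begin{defn}\label{defn:adm}
A Mukai vector $v$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(i)] $v^2>0$.
\item[(ii)] $v^2=0$ and $\gcd(v)=1$.
\item[(iii)] $v^2=0$, $\gcd(v)=2$ and $L\equiv\frac r2K_X \bmod 2$.
\item[(iv)] $v^2=-1$; or $v^2=-2$ and $L\equiv D+\frac r2K_X \bmod 2$ for a nodal cycle $D$, that is, an effective divisor with $(D^2)=-2$ and $|D+K_X|=\emptyset$.
\end{enumerate}
We call $v$ a \emph{point class} in case (iii) and a \emph{root} in case (iv).
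\end{defn}

For primitive $v$ and general $H$, the result of \cite{Y1} says that an $H$-stable sheaf exists if and only if $v$ is admissible. For an arbitrary ample divisor $H$ we set
\[
\Delta_H(v):=\{w \mid (r',(L',H),s')=\lambda\,(r,(L,H),s)\text{ for some }0<\lambda<1\}.
\]
This set contains only finitely many roots.

\begin{thm}\label{thm:main}
Let $X$ be any Enriques surface over $\mathbb{C}$, let $H$ be any ample divisor, and let $v=(r,L,-\frac s2)$ be any Mukai vector with $r>0$, or with $r=0$ and $(L,H)>0$. There is a Gieseker $H$-stable sheaf with Mukai vector $v$ if and only if $v$ is admissible and $\la v,w\ra\ge0$ for every root $w\in\Delta_H(v)$.
\end{thm}

The second condition is needed even on unnodal surfaces. If $(D^2)=-2$ and $(D,H)=0$, then $v=(3,2D,-\frac32)$ has $v^2=1$, but it has pairing $-1$ with the root $v(\cO_X(D))\in\Delta_H(v)$.

For $\mu$-stability we use the lexicographic order and set
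\[
\Delta^\mu_H(v):=\{w \mid r(L',H)=r'(L,H),\ (0,0)<(r',s')<(r,s)\}.
\]
The next theorem extends \cite[Thm.\ 1.1]{Y2} from general to arbitrary polarizations.

\begin{thm}\label{thm:mu}
Let $X$ and $H$ be arbitrary and let $r>0$. There is a $\mu_H$-stable locally free sheaf with Mukai vector $v$ if and only if
\begin{enumerate}
\item[(1)] $v$ is admissible,
\item[(2)] $\la v,w\ra\ge0$ for every root $w\in\Delta_H^\mu(v)$, and
\item[(3)] in the case $v^2>0$, no point class $\delta\in\Delta^\mu_H(v)$ satisfies $\la v,\delta\ra=1$.
\end{enumerate}
\end{thm}

Let $\cM_H(v)$ be the stack of $H$-semi-stable sheaves with Mukai vector $v$, and let $\cM_H(v)^s$ be its stable locus. For primitive $v$ and general $H$, irreducibility is known if $X$ is unnodal or $v^2\ge4$; see \cite[Thm.\ 1.2]{Y2} and the references there. For non-primitive $v$, that paper obtains only partial results. We remove the primitivity assumption.

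\begin{thm}\label{thm:irr}
Let $v$ be as in Theorem \ref{thm:main}, with $v^2>0$. Exclude the cases
\begin{enumerate}
\item[(a)] $X$ is nodal and $v^2=2$,
\item[(b)] $v=2v_0+(0,K_X,0)$ with $v_0^2=1$.
\end{enumerate}
Then $\cM_H(v)^s$ is irreducible or empty for every ample $H$. If $r>0$ and $H$ is general, then $\cM_H(v)$ is irreducible.
\end{thm}

Reducible moduli spaces occur in both excluded cases (Remark \ref{rem:red}). Theorems \ref{thm:main} and \ref{thm:mu} follow from a criterion valid for every Bridgeland stability condition in the distinguished component (Theorem \ref{thm:bridgeland}), and Theorem \ref{thm:irr} also holds in that generality.

Let us compare the proofs with earlier work. On a single wall, the Mukai vectors of the stable factors span a lattice of rank two. Such lattices are analysed in \cite{NY}, following the work of Bayer and Macr\`{\i} \cite{BM} on K3 surfaces, and the obstructions in our criterion already appear there. For an arbitrary stability condition the rank can be as large as 11. We replace the rank two analysis by an estimate for the stack of objects with given stable factors. It is modelled on Crawley-Boevey's estimates for quivers \cite{CB} and on the isotropic case in \cite[Sect.\ 2]{Y2}. The estimate alone is not sufficient, because whole components of the stack may consist of strictly semi-stable objects. It does show that the stack is a local complete intersection. We then apply the Molien--Weyl formula, whose integrand is positive here, to show that the moduli space is too large to consist of strictly semi-stable points.

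For Theorem \ref{thm:irr}, write $v$ as a multiple of a primitive vector. If that vector has even rank, we follow the strategy of \cite{Y2} and pass to 1-dimensional sheaves, where a theorem of Yuan \cite{Yu} supplies the required bound for non-reduced curves. If it has odd rank, this reduction is impossible, and we use theta divisors of exceptional objects instead.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mu}}

\subsection{Notation and some tools}

The Mukai vector identifies $K(X)$ with the group of all Mukai vectors \cite{BKL}. Its torsion subgroup is generated by $\kappa:=(0,K_X,0)$. The quotient $\Lambda$ is an odd unimodular lattice of signature $(2,10)$, and we write $v\equiv w$ for equality in $\Lambda$. We have $\la v(E),v(F)\ra=-\chi(E,F)$. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$.

Let $\Stab(X)$ be the component of the space of stability conditions which contains the geometric ones. For $\sigma=(Z,\mathcal{P})\in\Stab(X)$, let $\cM_\sigma(v)$ be the stack of $\sigma$-semi-stable objects with Mukai vector $v$ and a fixed phase, and let $\cM_\sigma(v)^s$ be its stable locus. We call $\sigma$ \emph{general} if it lies on no wall for $v$. We use the following known facts. A convenient reference for (F1)--(F4) is \cite[Sect.\ 3]{NY}.

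\smallskip
\noindent(F1) We have $Z=\la\mho,\cdot\,\ra$, where the real and imaginary parts of $\mho\in\Lambda_{\mathbb{C}}$ span a positive definite plane and $\mho$ is orthogonal to no root. The map $\sigma\mapsto\mho$ is a covering of a connected component of the set of such vectors. Each category $\mathcal{P}(\phi)$ has finite length and is preserved by $\otimes K_X$.

\smallskip
\noindent(F2) The stack $\cM_\sigma(v)$ is of finite type and is open in the stack of complexes. It has a good moduli space $M_\sigma(v)$, whose points are the $S$-equivalence classes (\cite{N2}, \cite{AHH}, \cite[Thm.\ 21.24]{BLM}). The walls are locally finite. For $\sigma'$ close to $\sigma$ there are open immersions
\[
\cM_\sigma(v)^s\subset\cM_{\sigma'}(v)^s\subset\cM_{\sigma'}(v)\subset\cM_\sigma(v).
\]

\noindent(F3) For general $\sigma$, a stable object with Mukai vector $v$ exists if and only if $v$ is admissible. In that case the moduli space of stable objects has dimension
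\[
p(v):=\begin{cases}2,& v\text{ is a point class},\\ 0,& v^2=-2,\\ v^2+1,&\text{otherwise}\end{cases}
\]
(see also \cite{Y1}, \cite[Sect.\ 2]{Y2}). The stack $\cM_\sigma(v)^s$ has dimension $p(v)-1$.

\smallskip
\noindent(F4) If $\delta$ is a primitive point class and $\sigma$ is general, then $M_\sigma(\delta)\cong X$ is a fine moduli space. The universal family gives an autoequivalence which preserves $\Stab(X)$ and takes the members of $M_\sigma(\delta)$ to skyscraper sheaves (see \cite[Sect.\ 3]{Y3}).

\smallskip
\noindent(F5) For $\beta\in\mathbb{Q}H$ and $t>0$ with $t^2(H^2)>2$, there is a geometric stability condition $\sigma_t$ with central charge $Z_t=\la e^{\beta+\sqrt{-1}tH},\cdot\,\ra$. If $r\ge0$ and $(L-r\beta,H)>0$, then $\cM_{\sigma_t}(v)=\cM_H(v)$ for $t\gg0$ (\cite[Sect.\ 14]{Br}, \cite{LQ}). The $\sigma_t$-stable objects of phase $0$ are the objects $\mathbb{C}_x[-1]$ and the $\mu_H$-stable locally free sheaves of slope $(\beta,H)$ (\cite[Lem.\ 10.1]{Br}, \cite{Hu}).

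\smallskip
By (F2) and (F3), for every $\sigma$ the Mukai vector $v$ of a stable object is admissible, and such objects form a family of dimension at most $p(v)$. Moreover $\cM_\sigma(v)\ne\emptyset$ for every admissible $v$.

By (F1), the subspace of $\Lambda_{\mathbb{R}}$ on which $Z$ takes values in a given real line has signature $(1,10)$. Hence if $Z(v)$ and $Z(w)$ lie on the same open ray and $v^2,w^2\ge0$, then $\la v,w\ra\ge\sqrt{v^2w^2}$, with equality only for proportional vectors. We call this the Hodge inequality. For $E,F\in\mathcal{P}(\phi)$, Serre duality gives
\begin{equation}\label{eq:ext}
\ext^1(E,F)=\la v(E),v(F)\ra+\hom(E,F)+\hom(F,E(K_X)).
\end{equation}

We set
\[
\Delta_\sigma(v):=\{w\mid Z(w)=\lambda Z(v)\text{ for some }0<\lambda<1\}.
\]
Since $\ker Z$ is negative definite, this set contains only finitely many $w$ with $w^2\ge-2$.

\begin{thm}\label{thm:bridgeland}
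Let $\sigma\in\Stab(X)$ be arbitrary. There is a $\sigma$-stable object with Mukai vector $v$ if and only if
\begin{enumerate}
\item[(1)] $v$ is admissible,
\item[(2)] $\la v,w\ra\ge0$ for every root $w\in\Delta_\sigma(v)$, and
\item[(3)] in the case $v^2>0$, no point class $\delta\in\Delta_\sigma(v)$ satisfies $\la v,\delta\ra=1$.
\end{enumerate}
\end{thm}

\subsection{A dimension estimate}

Let $E\in\cM_\sigma(v)$. We group the stable factors of $E$ into orbits $\{S_i,S_i(K_X)\}$, $i\in I$, each having one or two elements. Put $v_i:=v(S_i)$, and let $n_i$ be the total multiplicity of the $i$-th orbit. Thus $v\equiv\sum n_iv_i$. By \eqref{eq:ext},
\begin{equation}\label{eq:pos}
\la v_i,v_j\ra\ge0\qquad(i\ne j).
\end{equation}
If $v_i^2=-1$, then $S_i$ has odd rank, so $S_i\not\cong S_i(K_X)$. In this case let $\epsilon_i$ be the absolute value of the difference of the multiplicities of $S_i$ and $S_i(K_X)$. If $v_i^2=-2$, then $S_i\cong S_i(K_X)$ by \eqref{eq:ext}. In both cases \eqref{eq:ext} shows that there are no non-trivial extensions between members of the orbit.

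\begin{lem}\label{lem:fiber}
The substack $\mathcal{F}$ of objects $S$-equivalent to $E$ satisfies
\[
2\dim\mathcal{F}\le v^2-\sum_{v_i^2\ge0}(n_iv_i^2+2)-\sum_{v_i^2=-1}\epsilon_i.
\]
\end{lem}

\begin{proof}
Every $F\in\mathcal{F}$ has a filtration $0=F_0\subsetneq\dots\subsetneq F_N=F$ in $\mathcal{P}(\phi)$ such that $G_k:=F_k/F_{k-1}$ is the sum of all the stable subobjects of $F/F_{k-1}$ belonging to one orbit $i(k)$. There are finitely many possible sequences of polystable objects $(G_k)$, so we fix one. Put $Q_k:=F/F_k$, and let $\mathcal{Q}_k$ be the constructible set of objects which occur as $Q_k$.

We first bound $\hom(G_k(K_X),Q_k)$ by a number $h_k$. Suppose that $v_{i(k)}^2<0$, and let $S$ belong to the orbit $i(k)$. Then $\Hom(S,G_k)=\Hom(S,Q_{k-1})$ and $\Ext^1(S,G_k)=0$, so $\Hom(S,Q_k)=0$. We take $h_k:=0$. Suppose that $v_{i(k)}^2\ge0$, and let $k^+$ be the next index with $i(k^+)=i(k)$. Since $F_{k^+-1}/F_k$ has no factor in this orbit,
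\[
\Hom(G_k(K_X),Q_k)\subset\Hom(G_k(K_X),Q_{k^+-1})=\Hom(G_k(K_X),G_{k^+}).
\]
We take $h_k:=\hom(G_k(K_X),G_{k^+})$, or $h_k:=0$ if there is no such index.

Consider the stack of extensions of an object $Q\in\mathcal{Q}_k$ by an object isomorphic to $G_k$. Its fiber over $Q$ has dimension $\ext^1(Q,G_k)-\hom(Q,G_k)-\hom(G_k,G_k)$, and the map to the middle term is representable. By \eqref{eq:ext},
\[
\dim\mathcal{Q}_{k-1}\le\dim\mathcal{Q}_k+\la v(Q_k),v(G_k)\ra+h_k-\hom(G_k,G_k).
\]
We have $2\sum_k\la v(Q_k),v(G_k)\ra=v^2-\sum_kv(G_k)^2$. Summing over $k$ gives
\begin{equation}\label{eq:sum}
2\dim\mathcal{Q}_0\le v^2+\sum_k\bigl(2h_k-2\hom(G_k,G_k)-v(G_k)^2\bigr).
\end{equation}

We estimate the contribution of each orbit $i$. If $v_i^2=-2$, each of its terms is zero. If $v_i^2=-1$ and $G_k=S_i^{\oplus a}\oplus S_i(K_X)^{\oplus b}$, the term is $-(a-b)^2$, so these terms add up to at most $-\epsilon_i$. Finally let $v_i^2\ge0$, and let $k_1<\dots<k_m$ be the indices of this orbit. Then $\sum_jv(G_{k_j})^2\ge n_iv_i^2$. Let $y_j\ne0$ be the vector of multiplicities of $G_{k_j}(jK_X)$. With the standard scalar product, the remaining terms add up to
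\[
2\sum_{j<m}y_j\cdot y_{j+1}-2\sum_{j}|y_j|^2=-|y_1|^2-|y_m|^2-\sum_{j<m}|y_j-y_{j+1}|^2\le-2.
\]
The lemma follows from \eqref{eq:sum}.
\end{proof}

The \emph{type} of $E$ is the list of the Mukai vectors and multiplicities of its stable factors, grouped into orbits. The objects of a given type form a constructible subset of $\cM_\sigma(v)$, which we call a stratum. There are finitely many strata.

\begin{prop}\label{prop:strata}
Let $\mathcal{S}$ be a stratum. Its image in $M_\sigma(v)$ has dimension at most $\sum_ip(v_i)$, and
\[
2(v^2-\dim\mathcal{S})\ge\sum_id_i,
\]
where
\[
d_i:=n_i\la v,v_i\ra+\begin{cases}
(n_i-2)v_i^2,& v_i^2\ge0\text{ and $v_i$ is not a point class},\\
-2,& v_i\text{ is a point class},\\
\epsilon_i,& v_i^2=-1,\\
0,& v_i^2=-2.
\end{cases}
\]
\end{prop}

\begin{proof}
A point of the image is determined by the $S_i$, which gives the first claim. For the second, add the bound of Lemma \ref{lem:fiber} for the fibers and use $v^2=\sum n_i\la v,v_i\ra$.
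\end{proof}

\begin{lem}\label{lem:nef}
Assume that $v^2>0$ and that conditions (2) and (3) of Theorem \ref{thm:bridgeland} hold. For a stratum of strictly semi-stable objects we have $\la v,v_i\ra\ge p(v_i)$ and $d_i\ge0$ for all $i$. If $v_i^2>0$, then $d_i\ge1$.
\end{lem}

\begin{proof}
All $v_i$ lie in $\Delta_\sigma(v)$. If $v_i$ is a root, we use (2). If $v_i^2=0$, then $\la v,v_i\ra\ge1$ by the Hodge inequality, and $\la v,v_i\ra\ge2$ for a point class by (3). This proves the claims when $v_i^2\le0$. Together with the Hodge inequality, it also shows that $\la v,v_j\ra\ge0$ for all $j$.

Let $v_i^2>0$ and put $w:=v-v_i$. Numerically, $w$ is a non-empty sum of vectors $v_j$. So $w\not\equiv0$, $\la v,w\ra\ge0$, and $\la w,v_i\ra\ge0$ by \eqref{eq:pos}. If $\la w,v_i\ra=0$, then $w^2<0$ by the signature, and hence $\la v,w\ra=w^2<0$. This is a contradiction. Thus $\la v,v_i\ra\ge v_i^2+1$, and $d_i\ge\la v,v_i\ra-v_i^2\ge1$.
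\end{proof}

\subsection{A lower bound for the moduli space}

\begin{prop}\label{prop:molien}
If $\cM_\sigma(v)$ is non-empty and has dimension at most $v^2$, then $\dim M_\sigma(v)\ge v^2+1$.
\end{prop}

\begin{proof}
Take a polystable object $P\in\cM_\sigma(v)$. Put
\[
G:=\Aut(P),\quad V:=\Ext^1(P,P),\quad W:=\Ext^2(P,P),
\]
and define $\mu:V\to W$ by $\mu(x)=x\circ x$. By the slice theorem \cite{AHR}, \'etale locally over $M_\sigma(v)$ the stack is $[\Spec R/G]$, where $P$ corresponds to a $G$-fixed maximal ideal $\mathfrak{m}$. It suffices to prove $\dim R^G\ge v^2+1$.

The pull-back of $P$ to the K3 cover is polystable. Its dg Lie algebra of derived endomorphisms is therefore formal \cite[Thm.\ 1.1]{CPZ}. Formality descends to the invariants of the covering involution (\cite{BMM}, \cite{CPZ}), so $\RHom(P,P)$ is formal. Hence the semi-universal deformation space of $P$ is the completion of the cone $\mu^{-1}(0)$. Its tangent cone is thus defined by the primary obstruction, that is, $\gr_{\mathfrak{m}}R=\mathbb{C}[V]/(\mu)$ as $G$-algebras. By assumption this ring has dimension at most
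\[
v^2+\dim G=\dim V-\dim W.
\]
So the components of $\mu$ form a regular sequence.

Scalars act trivially on $V$ and $W$. Let $U$ be a maximal compact subgroup of $G/\mathbb{C}^*$; its real dimension is $\dim G-1$. By the Koszul resolution and the Molien--Weyl formula, the Hilbert series of $(\gr_{\mathfrak{m}}R)^G$ is
\[
h(x)=\int_U\frac{\det(1-x^2g\mid W^\vee)}{\det(1-xg\mid V^\vee)}\,dg\qquad(0<x<1).
\]
For stable factors $S,S'$ of $P$, the numbers $\ext^2(S,S')=\hom(S',S(K_X))$ and $\ext^1(S,S')$ are symmetric in $S$ and $S'$. Hence $V$ and $W$ are self-dual representations of $G$. The eigenvalues of $g\in U$ on each of them are therefore invariant under complex conjugation. It follows that the integrand is real and positive on all of $U$.

We may thus bound $h(x)$ from below by the integral over the ball of radius $1-x$ around the identity. On this ball each eigenvalue $\zeta$ satisfies $|1-x\zeta|\le C(1-x)$ for a constant $C$, while $|1-x^2\zeta|\ge1-x$. So there is $c>0$ such that, for $x$ close to $1$,
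\[
h(x)\ge c\,(1-x)^{\dim W-\dim V+\dim G-1}=c\,(1-x)^{-v^2-1}.
\]
Therefore $\dim(\gr_{\mathfrak{m}}R)^G\ge v^2+1$.

Finally let $\mathcal{R}:=\bigoplus_{k\in\mathbb{Z}}\mathfrak{m}^kT^{-k}$, where $\mathfrak{m}^k=R$ for $k\le0$. The ring $\mathcal{R}^G$ is finitely generated, and $T$ is a non-zero-divisor in it. We have $\mathcal{R}^G/(T)=(\gr_{\mathfrak{m}}R)^G$ and $\mathcal{R}^G[T^{-1}]=R^G[T^{\pm1}]$. Hence $\dim R^G\ge\dim(\gr_{\mathfrak{m}}R)^G$.
\end{proof}

\subsection{Existence of stable objects}

\begin{proof}[Proof of Theorem \ref{thm:bridgeland}]
Let $E$ be a stable object with Mukai vector $v$. We have seen that (1) holds. Let $F$ be semi-stable of the same phase, with $v(F)\in\Delta_\sigma(v)$. Since $|Z(F)|<|Z(E)|$, neither $E$ nor $E(K_X)$ is a factor of $F$. So $\RHom(F,E)$ is concentrated in degree one, where it has dimension $\la v,v(F)\ra$. Every root in $\Delta_\sigma(v)$ is the Mukai vector of such an $F$, which proves (2).

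Let $\delta\in\Delta_\sigma(v)$ be a point class with $\la v,\delta\ra=1$. Then $\delta$ is primitive. We apply the above to all members $F$ of $M_{\sigma'}(\delta)$, for a general $\sigma'$ near $\sigma$. It follows that the equivalence in (F4) takes $E$ to a shift of a line bundle. Hence $v^2=-1$, which proves (3).

Conversely, assume (1)--(3). Then $\cM_\sigma(v)\ne\emptyset$. Below, the $v_i$ are the data of a stratum of strictly semi-stable objects.

\smallskip
\emph{The case $v^2<0$.} If there is such a stratum, then $\la v,v_i\ra<0$ for some $i$. By \eqref{eq:pos} we get $v_i^2<0$, so $v_i$ is a root in $\Delta_\sigma(v)$. This contradicts (2). Hence every semi-stable object is stable.

\smallskip
\emph{The case $v^2>0$.} By Proposition \ref{prop:strata} and Lemma \ref{lem:nef}, the stratum has dimension at most $v^2$. Its image in $M_\sigma(v)$ has dimension at most
\[
\sum_ip(v_i)\le\sum_in_i\la v,v_i\ra=v^2.
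\]
The stack $\cM_\sigma(v)^s$ also has dimension at most $v^2$. Proposition \ref{prop:molien} now gives $\dim M_\sigma(v)\ge v^2+1$, so there is a stable object.

\smallskip
\emph{The case $v^2=0$.} All $\la v,v_i\ra$ are non-negative, by (2) and the Hodge inequality, and therefore all are zero. If $v_i$ is not a root, then $v_i\equiv\lambda v$ with $0<\lambda<1$. This forces $\gcd(v)=2$ and $\gcd(v_i)=1$. In particular no $v_i$ is a point class, all $d_i$ are non-negative, and the stratum has dimension at most $0$.

If $v$ is a point class, then $\dim\cM_\sigma(v)\ge1$ by (F2) and (F3), so there is a stable object. If $\gcd(v)=1$, then $\dim\cM_\sigma(v)\le0$, and Proposition \ref{prop:molien} gives $\dim M_\sigma(v)\ge1$. In this case all $v_i$ are roots, so only finitely many points of $M_\sigma(v)$ are not stable. Again there is a stable object.
\end{proof}

\subsection{Stable sheaves}\label{subsect:sheaves}

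\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\beta\in\mathbb{Q}H$ with $(L-r\beta,H)>0$. Take a transcendental number $t$ so large that $\cM_{\sigma_t}(w)=\cM_H(w)$ for $w=v$ and for the finitely many $w\in\Delta_H(v)$ with $w^2\ge-2$. The imaginary part of $Z_t(w)\overline{Z_t(v)}$ is a polynomial in $t$ with rational coefficients. It vanishes identically if and only if $(r',(L',H),s')$ is proportional to $(r,(L,H),s)$. Hence $\Delta_{\sigma_t}(v)=\Delta_H(v)$.

It follows that the $\sigma_t$-stable factors of $E\in\cM_H(v)$ are $H$-semi-stable sheaves with the same reduced Hilbert polynomial as $E$. In the other direction, the Gieseker stable factors of $E$ are $\sigma_t$-semi-stable of the same phase as $E$. Therefore $\cM_{\sigma_t}(v)^s=\cM_H(v)^s$.

It remains to note that condition (3) of Theorem \ref{thm:bridgeland} is automatic. For a point class $\delta=(r',L',-\frac{s'}2)\in\Delta_H(v)$ we have $r's=rs'$. So $\la v,\delta\ra=(L,L')+rs'$, which is even.
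\end{proof}

\begin{rem}
By taking stable factors and direct sums, we also see that $\cM_H(v)\ne\emptyset$ if and only if $v$ is admissible or is a sum of admissible vectors in $\Delta_H(v)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Choose $\beta\in\mathbb{Q}H$ with $(L-r\beta,H)=0$. By (F5), the required sheaves are the $\sigma_t$-stable objects of phase $0$ with Mukai vector $v$, for any large $t$. The number $Z_t(w)$ is real if and only if $r(L',H)=r'(L,H)$, and then
\[
2Z_t(w)=r'\bigl(t^2(H^2)+(\beta^2)\bigr)+s'.
\]
Thus each $w\in\Delta_H^\mu(v)$ lies in $\Delta_{\sigma_t}(v)$ for $t\gg0$, and the conditions are necessary by Theorem \ref{thm:bridgeland}.

Suppose that $Z_t(w)$ is real, $w^2\ge-2$ and $r'>0$. The Hodge index theorem gives $(L'^2)\le r'^2(\beta^2)$, and hence $2Z_t(w)\ge r't^2(H^2)-2$. Applying this to $\pm w$, we see that for $t\gg0$ every $w\in\Delta_{\sigma_t}(v)$ with $w^2\ge-2$ has $0\le r'\le r$. Such a $w$ lies in $\Delta_H^\mu(v)$. So the conditions are sufficient.
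\end{proof}

\section{Irreducibility}

We prove the following statement.

\begin{thm}\label{thm:irr2}
Assume that $v^2>0$ and that neither (a) nor (b) of Theorem \ref{thm:irr} holds. Then $\cM_\sigma(v)$ is irreducible for a general $\sigma\in\Stab(X)$.
\end{thm}

By (F2), it follows that $\cM_\sigma(v)^s$ is irreducible or empty for every $\sigma$. Theorem \ref{thm:irr} is then a consequence of Subsection \ref{subsect:sheaves}, since for $r>0$ and general $H$ the stack $\cM_H(v)$ equals $\cM_\sigma(v)$ for some general $\sigma$.

\subsection{Reduction to unnodal surfaces}

Let $\sigma$ be general. Every component of $\cM_\sigma(v)$ has dimension at least $v^2$ by deformation theory. By Proposition \ref{prop:strata} and Lemma \ref{lem:nef}, each component therefore contains stable objects and has dimension $v^2$.

By \cite[Thm.\ 1.1]{NY}, the spaces $M_\sigma(v)\sqcup M_\sigma(v+\kappa)$ for two general choices of $\sigma$ are birational, through an autoequivalence or an anti-autoequivalence. Both pieces are non-empty. If one of $v$ and $v+\kappa$ satisfies (b), the other is distinguished by being divisible by $2$ in $K(X)$. Hence it suffices to prove Theorem \ref{thm:irr2}, for $v$ and $v+\kappa$ as far as they are not excluded, for one general $\sigma$. We may also apply autoequivalences preserving $\Stab(X)$.

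Write $v\equiv lv_0$ with $l\ge1$ and $v_0$ primitive, and put $q:=v_0^2$.

\begin{lem}\label{lem:normal-form}
There is an autoequivalence preserving $\Stab(X)$ which takes $v_0$, numerically, to $(1,0,-\frac q2)$ if $q$ is odd, and to a vector of rank $0$ whose first Chern class lies in the positive cone if $q$ is even. There is also one which takes $v_0$ to a vector of positive rank.
\end{lem}

\begin{proof}
The vector $\varrho=(0,0,1)$ is isotropic and characteristic in $\Lambda$. A primitive isotropic characteristic vector is congruent to $\varrho$ modulo $2\Lambda$, so it is the image of a primitive point class. By (F4), it can be taken to $\pm\varrho$.

By Wall's theorem \cite{W}, $O(\Lambda)$ is transitive on the primitive vectors of given square and given type (characteristic or not). Hence $v_0$ is equivalent under $O(\Lambda)$ to $(1,0,-\frac q2)$ if $q$ is odd. If $q$ is even, it is equivalent to $(0,D,1)$ or $(0,2D,1)$ with $D$ primitive. So there is a primitive point class $\delta$ with $|\la v_0,\delta\ra|=1$ in the first case and $\la v_0,\delta\ra=0$ in the second. We apply (F4), followed by a shift and a twist by a line bundle. For the last claim, we use any primitive point class with $\la v_0,\delta\ra\ne0$. One exists because $\varrho$ and the vectors $(2,2D,(D^2))$ span $\Lambda_{\mathbb{Q}}$.
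\end{proof}

We shall use the following result of Yoshioka \cite[Sect.\ 2]{Y2}:
\begin{equation}\label{eq:normal}
\begin{minipage}{0.8\textwidth}
If $r>0$, $v^2>0$, $v^2\ne2$, $H$ is general and (b) does not hold, then $\cM_H(v)$ is normal.
\end{minipage}
\end{equation}

\begin{lem}
If Theorem \ref{thm:irr2} holds for unnodal surfaces, then it holds in general.
\end{lem}

\begin{proof}
Let $X$ be nodal. We may assume $r>0$ and consider $\cM_H(v)$, where $H$ lies on no numerical wall. As in \cite[Sect.\ 3]{Y1}, we deform $(X,H,L)$ over a smooth connected curve $T$ so that the very general fiber is unnodal. Every component of the relative moduli stack has dimension at least $v^2+1$ (see \cite[Prop.\ 2.2.7]{HL}), while the fibers have dimension $v^2$. So every component dominates $T$. The very general fiber is irreducible by assumption. Hence the relative moduli scheme, which is projective over $T$, is irreducible and has connected fibers by Zariski's theorem. Thus $\cM_H(v)$ is connected, and it is irreducible by \eqref{eq:normal}.
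\end{proof}

For the rest of the proof $X$ is unnodal. Its ample cone is then the positive cone, and all roots have square $-1$.

\subsection{The case where $q$ is even}\label{subsect:even}

By Lemma \ref{lem:normal-form}, we may assume that $v=(0,L,-\frac s2)$ with $L$ ample. Consider the support map $\cM_H(v)\to|L|$. We have $\dim|L|=(L^2)/2$, and the general member of $|L|$ is integral \cite[Thm.\ 3.2.1]{CD}.

Yuan \cite[Sect.\ 1.3]{Yu} proved that if every component $C_j$ of a curve $C\in|L|$ satisfies $(C_j,K_X)\le0$, then the fiber of this stack over $C$ has dimension at most $p_a(C)-1$. Here the hypothesis always holds, and the bound is $(L^2)/2$. Since every component of $\cM_H(v)$ has dimension at least $(L^2)$, every component dominates $|L|$. The fiber over an integral curve is the stack of torsion free sheaves of rank one and fixed degree, which is irreducible \cite{AIK}. Hence $\cM_H(v)$ is irreducible. By (F5) and (F2), so is $\cM_\sigma(v)$ for some general $\sigma$.

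\subsection{The case where $q$ is odd}

We may assume that $v_0=(1,0,-\frac q2)$. If $l=1$, the moduli space is a Hilbert scheme of points. Together with Subsection \ref{subsect:even}, this proves the theorem for all primitive vectors on $X$. We now assume $l\ge2$ and prove that $\cM_H(v)$ is irreducible for general $H$. By \eqref{eq:normal}, its components are normal and disjoint.

Put $b:=(1,0,\frac q2)$. In $\Lambda$ we have $v^\perp=\mathbb{Z}b\oplus\NSf(X)$ and $b^2=-q$. In the positive cone of $v^\perp_{\mathbb{R}}$ containing the ample classes, we consider the following locally finite collection of \emph{special hyperplanes} $y^\perp$:
\begin{enumerate}
\item[(A)] $y\in v^\perp$ and $y^2=-1$;
\item[(B)] $y=v_0-q\delta$, where $\delta$ is a point class with $\la v_0,\delta\ra=1$.
\end{enumerate}
In case (B), $y^2=-q$, and $\xi\in v^\perp_{\mathbb{R}}$ is orthogonal to $y$ if and only if it is orthogonal to $\delta$. Let $\mathcal{D}$ be the set of primitive nef classes $D\in\NSf(X)$ with $(D^2)=q-1$. For $D\in\mathcal{D}$, the vector $e_D:=b-D$ has square $-1$. The following lemma is proved in the Appendix.

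\begin{lem}\label{lem:facet}
There is a chamber $\mathcal{C}$ of the special hyperplanes which contains $h-xb$ for every ample $h$ and all sufficiently small $x>0$. For every $D\in\mathcal{D}$, the hyperplane $e_D^\perp$ contains a facet of $\mathcal{C}$ and is not of type (B). We have $\la\xi,e_D\ra<0$ for $\xi\in\mathcal{C}$.
\end{lem}

For $x\in K(X)$ orthogonal to $v$, let $\theta(x)$ be the line bundle on $\cM_H(v)$ with fiber $\det\RHom(x,E)$ at $E$. Since $H$ is general, it descends to the projective moduli scheme, and $\theta(x)$ is ample for some $x$ \cite[Sect.\ 8.1]{HL}. For a component $\mathcal{Y}$ of $\cM_H(v)$, the classes $x$ for which $\theta(x)$ is numerically trivial on the corresponding component of the moduli scheme thus span a proper subspace $N_{\mathcal{Y}}\subset v^\perp_{\mathbb{Q}}$.

\begin{prop}\label{prop:theta}
For each $D\in\mathcal{D}$, we have $e_D\in N_{\mathcal{Y}}$ for all components $\mathcal{Y}$ with at most one exception.
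\end{prop}

\begin{proof}
Put $e:=e_D$.

\smallskip
\emph{Step 1: a path of stability conditions.}
For $\sigma\in\Stab(X)$, define $\xi_\sigma\in v^\perp_{\mathbb{R}}$ by $\la\xi_\sigma,w\ra=\operatorname{Im}(Z(w)/Z(v))$. For the stability conditions $\sigma_t$ of (F5), with $\beta$ a negative multiple of $H$, the formula for $Z_t$ shows that $\xi_{\sigma_t}$ is a positive multiple of $H-xb$, where $x\to+0$ as $t\to\infty$. After a small perturbation we obtain $\sigma$ with $\cM_\sigma(v)=\cM_H(v)$ such that $\xi_0:=\xi_\sigma$ lies in $\mathcal{C}$ and is orthogonal to no vector of $\Lambda\setminus\mathbb{Q}v$.

Let $\xi_1$ be a very general point of the facet in $e^\perp$, and let $\xi_z$, $0\le z\le1$, be the segment from $\xi_0$ to $\xi_1$. Then $\xi_z\in\mathcal{C}$ for $z<1$. For a small $\varepsilon>0$ put
\[
\eta:=v-\varepsilon e,\qquad Z_z:=\la\eta+\sqrt{-1}\,\xi_z,\cdot\,\ra.
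\]
The vectors $\eta$ and $\xi_z$ span a positive plane, and $Z_z(v)>0$.

The spaces $\{v,\xi_z\}^\perp$ are negative definite and form a compact family. So there is a constant $C$ such that $|\la e,w\ra|\le C(|\la v,w\ra|+1)$ for every root $w$ orthogonal to some $\xi_z$. For such a root and small $\varepsilon$, the number $Z_z(w)$ has the same sign as $\la v,w\ra$ whenever the latter is non-zero. If $\la v,w\ra=0$, then $z=1$ and $w\equiv\pm e$, and $Z_1(e)=\varepsilon>0$. In particular $Z_z$ vanishes on no root.

We normalize $\sigma$ so that $Z(v)=1$, and move the real part of its vector $\mho$ linearly to $\eta$, keeping the imaginary part $\xi_0$ fixed. The plane stays positive, because the projections of both real parts to $\xi_0^\perp$ lie in the convex positive cone containing $v$. By the choice of $\xi_0$, we meet no wall and no hyperplane orthogonal to a root. By (F1), we obtain a path $\tau_z\in\Stab(X)$ with central charges $Z_z$ and $\cM_{\tau_0}(v)=\cM_H(v)$.

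Let $w$ be the Mukai vector of a $\tau_z$-stable object of the same phase as $v$. The above sign computation and the Hodge inequality show that either $z=1$ and $w\equiv e$, or $\la v,w\ra>0$. In the second case
\begin{equation}\label{eq:l}
\la v,w\ra\ge l,\quad\text{and}\quad\la v,w\ra\ge2l\ \text{ if $w$ is a point class},
\end{equation}
because $\xi_z$ lies on no hyperplane of type (B). The same reasoning shows that conditions (2) and (3) of Theorem \ref{thm:bridgeland} hold for $v$ at every $\tau_z$.

Let $S$ be a $\tau_1$-semi-stable object of numerical class $e$ and of the same phase as $v$. Its stable factors are all orthogonal to $v$, so $S$ is stable. By \eqref{eq:ext}, the only other stable object of this numerical class and phase is $S(K_X)$.

\smallskip
\emph{Step 2: the large strata.}
We claim that a stratum of $\cM_{\tau_z}(v)$ of dimension at least $v^2-1$ is of one of the following two kinds.
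\begin{enumerate}
\item[($\alpha$)] All $v_i$ are proportional to $v$.
\item[($\beta$)] We have $z=1$, and there are exactly two stable factors, counted with multiplicity, one of which is $S$ or $S(K_X)$.
\end{enumerate}
We may assume that the objects are strictly semi-stable. By Proposition \ref{prop:strata} and Lemma \ref{lem:nef}, we have $\sum d_i\le2$ and $d_i\ge0$. Let $k\ge0$ be the total multiplicity of $S$ and $S(K_X)$, where $k=0$ if $z<1$. For each of the other orbits, \eqref{eq:l} gives $d_i\ge2$ unless $v_i^2>0$ and $n_i=1$. In that remaining case $d_i=\la v-v_i,v_i\ra\ge1$.

Suppose that there are at least two other orbits. Then there are exactly two, with $n_i=d_i=1$ and $v_i^2>0$. Thus $\la v_1,v_2\ra+k\la e,v_1\ra=1$. By \eqref{eq:pos} and the Hodge inequality, $v_1\equiv v_2$ and $k\la e,v_1\ra=0$. From $\la v,e\ra=0$ we get $k=2\la e,v_1\ra$. So $k=0$, and ($\alpha$) holds.

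Suppose that there is only one other orbit. If $k=0$, then ($\alpha$) holds, so let $k>0$. From $n_1v_1\equiv v-ke$ we obtain
\[
n_1\la v,v_1\ra=v^2\ge4,\qquad n_1^2v_1^2=v^2-k^2.
\]
Since $d_1\le2$, there are only two possibilities. The first is that $v_1^2>0$ and $n_1=1$. Then $d_1=k^2$, so $k=1$ and ($\beta$) holds. The second is that $v_1$ is a point class and $v^2=4$. Then $k=2$, and $n_1=1$ by \eqref{eq:l}. As $d_1=2$, the orbit of $S$ contributes $0$ to $\sum d_i$, so $S$ and $S(K_X)$ occur once each. The point class $v_1\equiv v-2e$ has rank $0$, so its determinant is divisible by $2$. Therefore $L\equiv K_X\bmod2$. This is the excluded case (b), and the claim is proved.

\smallskip
\emph{Step 3: the theta divisor.}
Let $\mathcal{U}\subset\cM_H(v)$ be the open substack of objects which are $\tau_z$-semi-stable for all $z$. An object whose stable factors are all proportional to $v$ remains semi-stable nearby, and the path meets only finitely many walls. By Step 2, the complement of $\mathcal{U}$ has codimension at least two.

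Let $E\in\mathcal{U}$. For $z<1$ close to $1$, the object $S(K_X)$ is $\tau_z$-stable of smaller phase than $E$, since $\la\xi_z,e\ra<0$. Hence $\Ext^2(S,E)=\Hom(E,S(K_X))^\vee=0$. As $\chi(S,E)=0$, the complex $\RHom(S,E)$ vanishes outside the closed subset
\[
\Theta:=\{E\in\mathcal{U}\mid\Hom(S,E)\ne0\}.
\]
So $\theta(S)$ is trivial on $\mathcal{U}\setminus\Theta$.

By Step 2, outside a subset of dimension at most $v^2-2$, every $E\in\Theta$ is an extension
\[
0\to S\to E\to F\to0,\qquad F\in\cM_{\tau_1}(v-v(S))^s.
\]
The extension does not split, since $E$ is $\tau_z$-semi-stable for $z<1$. By \eqref{eq:ext}, $\ext^1(F,S)=\la v-e,e\ra=1$, so $E$ is determined by $F$. The same equality shows that $v-e$ is primitive, and $(v-e)^2=v^2-1>0$. By the primitive case and (F2), the stack $\cM_{\tau_1}(v-v(S))^s$ is irreducible or empty. Therefore those of these extensions which lie in $\mathcal{U}$ belong to a single component of $\cM_H(v)$.

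On any other component $\mathcal{Y}$, the line bundle $\theta(S)$ is trivial outside a subset of codimension at least two. By normality it is trivial on $\mathcal{Y}$, so $e\in N_{\mathcal{Y}}$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:irr2}. For each component $\mathcal{Y}$, the condition $b-D\in N_{\mathcal{Y}}$ confines $D$ to an affine hyperplane of $\NSf(X)_{\mathbb{Q}}$. The set $\mathcal{D}$ is non-empty and invariant under the group $O^+(\NSf(X))$ of isometries preserving the positive cone. By the Borel density theorem, $\mathcal{D}$ is Zariski dense in the irreducible quadric $(D^2)=q-1$, which lies in no affine hyperplane. So there is $D\in\mathcal{D}$ with $e_D\notin N_{\mathcal{Y}}$ for all $\mathcal{Y}$. By Proposition \ref{prop:theta}, there is only one component. \qed

\begin{rem}\label{rem:red}
The two exceptions cannot be omitted; these examples are studied in the appendix of \cite{NY}. Let $H$ be general. For $v=(2,K_X,-1)$, the kernels of general surjections $\cO_X\oplus\cO_X(K_X)\to\mathbb{C}_x\oplus\mathbb{C}_y$ form a substack of $\cM_H(v)^s$ of dimension $4=v^2$. If $X$ is nodal and $E_0$ is a stable bundle of rank two with $v(E_0)^2=-2$, the kernels of the surjections $E_0\to\mathbb{C}_x$ form a substack of dimension $2=v^2$. In both cases we obtain a component without locally free members, while Theorem \ref{thm:mu} gives a second component.
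\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:facet}]
After a change of sign, the normal vector of a special hyperplane is $y=mb-C$ with $m\ge1$ and $C\in\NSf(X)$. Since $\NSf(X)$ is even, and since the rank and the first Chern class of a point class are divisible by $2$, we have
\begin{enumerate}
\item[(A)] $(C^2)=m^2q-1$;
\item[(B)] $(C^2)=q(m^2-1)$, $C$ is divisible by $2q$, and $m=1$ or $m\ge2q-1$.
\end{enumerate}
In particular $(C^2)\ge0$. So no special hyperplane other than $b^\perp$ meets the ample cone of $X$. The ample cone is connected and the arrangement is locally finite, which proves the existence of $\mathcal{C}$.

Let $D\in\mathcal{D}$. If $q\ge3$, put $h:=D$. If $q=1$, choose an isotropic class $g$ with $(g,D)=1$ and put $h:=g+2D$. Consider the segment
\[
h-xb,\qquad 0<x\le(h,D)/q.
\]
It lies in the positive cone, and $\la h-xb,e_D\ra=xq-(h,D)$. Thus $e_D$ is negative on $\mathcal{C}$, and the segment ends on $e_D^\perp$. It suffices to show that if $y^\perp$ meets the segment, then $y=e_D$ and $y$ is not of type (B). Since $\la h-xb,y\ra=xqm-(h,C)$, such a vector $y$ satisfies
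\[
0<(h,C)\le m(h,D).
\]

Assume $q\ge3$. The Hodge index theorem gives $(C^2)\le m^2(q-1)$. In case (A) this forces $m=1$ and equality throughout, so $C=D$. In case (B) it gives $m^2\le q$, so $m=1$. Then $0<(h,C)\le q-1$, which is impossible because $2q$ divides $C$.

Assume $q=1$. Then $(h^2)=4$ and $(h,D)=1$, and $(C^2)=m^2-1$ in both cases. The Hodge index theorem gives $4(m^2-1)\le m^2$, so $m=1$. Hence $C$ is isotropic, lies in the closure of the positive cone, and satisfies $(g,C)+2(D,C)=1$. Both terms are non-negative, so $(D,C)=0$ and $C=D$. As $D$ is primitive, $y$ is not of type (B).
\end{proof}

\end{document}
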